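\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{definition}[remark]{Definition}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{proposition}[remark]{Proposition}
\newtheorem{lemma}[remark]{Lemma}
\renewcommand{\labelenumi}{\roman{enumi})}
\newcommand{\bt}{\boxtimes}
\newcommand{\ket}[2]{|#1\rangle_{#2}}
\newcommand{\bra}[2]{\langle #1|_{#2}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\hA}{\widehat{A}}
\newcommand{\halpha}{\widehat{\alpha}}
\newcommand{\zp}{\zeta_{\phi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
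\DeclareMathOperator{\Id}{id}

\title{Peter--Weyl theory and Tannaka--Krein duality\\ for compact $C^{*}$-quantum groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Peter--Weyl theorem for all compact $C^{*}$-quantum groupoids in the sense of Timmermann, and classify the transitive ones over an arbitrary unital $C^{*}$-algebra. They correspond bijectively to the actions of rigid $C^{*}$-tensor categories on the base that leave the given KMS-state quasi-invariant. As applications, we realize every countably generated rigid $C^{*}$-tensor category over a commutative base, and construct a nuclear compact $C^{*}$-quantum groupoid without bounded counit.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Overview}
The structure theory of compact quantum groups rests on two theorems of Woronowicz. Corepresentations decompose into finite-dimensional ones \cite{W1}, and the quantum groups are classified by rigid $C^{*}$-tensor categories with a fiber functor \cite{W2}. Timmermann \cite{T} introduced compact $C^{*}$-quantum groupoids $A$ over an arbitrary unital $C^{*}$-algebra $B$ with a faithful KMS-state $\mu$, and constructed their fundamental unitaries and their duals $\hA$. His axioms are analytic and say nothing about corepresentations. He computed the dual in the classical and in the principal examples, and suggested that it should always be an \'etale object.

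In this article, we prove the two structure theorems in this setting. Every compact $C^{*}$-quantum groupoid has an orbit space, which is the spectrum of a subalgebra of the center of $B$. We call $A$ \emph{transitive} if this space is a point. This is automatic if $B$ has trivial center. Our results are as follows.
\begin{enumerate}
\item For every compact $C^{*}$-quantum groupoid, the fibers of $\hA$ over the orbit space are direct sums of algebras of compact operators (Theorem \ref{thm:pw}). In this sense, the dual is always \'etale.
\item The transitive compact $C^{*}$-quantum groupoids over $(B,\mu)$ correspond bijectively to the actions $F$ of rigid $C^{*}$-tensor categories $\cC$ on $B$ for which $\mu$ is quasi-invariant (Theorem \ref{thm:tk}). The algebra $A$ is a completion of $\bigoplus_{U\in\Irr\cC}F(U)\odot\overline{F(U)}$.
\item Every rigid $C^{*}$-tensor category with countably many simple objects occurs over a commutative base (Proposition \ref{prop:all}). Over a convergent sequence of points, there is an example that is nuclear but has no bounded counit (Theorem \ref{thm:nuclear}).
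\end{enumerate}
We do not classify the non-transitive quantum groupoids. Remark \ref{rem:sharp} shows that finite corepresentations cannot determine them.

Tannaka--Krein theorems for compact quantum groupoids were obtained by Hayashi for a finite set of units \cite{Ha1,Ha2}, and by De Commer and Timmermann for a discrete set of units \cite{DT}. The linking algebras of Bichon, De Rijdt and Vaes \cite{BDV} correspond to two units. Over a general base, there are the algebraic theorems of Brugui\`eres \cite{Bru} and Hai \cite{Hai}, which start from an algebraic coproduct, and there is Enock's theory of quantum groupoids of compact type in the setting of von Neumann algebras \cite{E}. For principal quantum groupoids, i) is contained in \cite[Theorem 8.10]{T}.

We borrow several ideas. The $*$-algebra in ii) is the one behind the Longo--Rehren inclusion and Popa's symmetric enveloping algebra \cite{LR,P}, and its relation to half-braidings is known from \cite{I,NY}. Left and right inner products on dualizable bimodules are studied in \cite{KPW}. Corepresentations of $C^{*}$-pseudo-multiplicative unitaries appear in \cite{T2}. The main new step is the estimate in Lemma \ref{lem:estimates} iii), which extracts discreteness from the analytic axioms.

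\paragraph{Plan}
The first part (Sections 2, 3) introduces corepresentations and proves the Peter--Weyl theorem. The second part (Sections 4, 5, 6) leads from an action of a tensor category to a quantum groupoid and back. The examples occupy Section 7.

\paragraph{Preliminaries}
We write $[Y]$ for the closed linear span of $Y$ and $\odot$ for the algebraic tensor product. Inner products are linear in the second variable. A \emph{correspondence} over $B$ is a right Hilbert $B$-module with a unital left action of $B$. A \emph{frame} of a Hilbert module is a finite family $(\xi_{k})$ such that $\xi=\sum_{k}\xi_{k}\ip{\xi_{k}}{\xi}$ for all $\xi$. A frame exists if and only if the identity operator is compact.

For $C^{*}$-tensor categories we follow \cite{NT}. A \emph{rigid} one is understood to have a simple unit $\one$, direct sums, subobjects and conjugates. We denote by $\Irr\cC$ a set of representatives of its simple objects.

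Throughout, $\mu$ is a faithful KMS-state on a unital $C^{*}$-algebra $B$, with GNS-space $H_{\mu}$, cyclic vector $\zeta$ and modular objects $\sigma^{\mu}$, $\nabla_{\mu}$, $J_{\mu}$. The algebra $B^{op}$ acts on $H_{\mu}$ by $b^{op}=J_{\mu}b^{*}J_{\mu}$. No separability is assumed.

\section{Corepresentations}

We first recall the objects of \cite{T}, in a notation that keeps track of the order of tensor factors. Then we define corepresentations and relate them to the dual.

\paragraph{Bimodules}
A \emph{bimodule} is a Hilbert space $K$ with closed subspaces $E=E(K)$ and $G=G(K)$ of $\cL(H_{\mu},K)$ such that
\[
EB\subseteq E,\quad E^{*}E\subseteq B,\quad GB^{op}\subseteq G,\quad G^{*}G\subseteq B^{op},\quad [EH_{\mu}]=K=[GH_{\mu}],
\]
and such that $BE\subseteq E$ and $B^{op}G\subseteq G$. Here $B$ and $B^{op}$ act on $K$ by $bg=gb$ and $b^{op}\xi=\xi b^{op}$ for $g\in G$, $\xi\in E$. These are the $C^{*}$-$(\mu,\mu^{op})$-modules of \cite[\S3]{T}, except that we do not require $E$ and $G$ to be full. An operator between bimodules is \emph{bilinear} if it commutes with both actions. It is a \emph{morphism} if it and its adjoint map $E$ into $E$ and $G$ into $G$. Morphisms are bilinear. We call $K$ \emph{finite} if $E$ and $G$ have frames.

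The relative tensor product $K\bt L$ is the Hilbert space $E(K)\otimes_{B}L\cong G(L)\otimes_{B^{op}}K$. For $\xi\in E(K)$ and $g\in G(L)$, the creation operators $\ket{\xi}{1}\colon L\to K\bt L$ and $\ket{g}{2}\colon K\to K\bt L$ satisfy
\[
\ket{\xi}{1}g=\ket{g}{2}\xi,\qquad \bra{\xi}{1}\ket{\xi'}{1}=\xi^{*}\xi',\qquad \bra{g}{2}\ket{g'}{2}=g^{*}g'.
\]
The space $E(K\bt L)$ is the closed span of the elements $\xi\otimes\xi':=\ket{\xi}{1}\xi'$, where $\xi\in E(K)$, $\xi'\in E(L)$. The space $G(K\bt L)$ is the closed span of the elements $g\otimes g':=\ket{g'}{2}g$, where $g\in G(K)$, $g'\in G(L)$. The bimodules form a $C^{*}$-tensor category with unit $H_{\mu}$, and products of finite bimodules are finite. For a bilinear operator $S$, one defines $(S\bt1)\ket{g}{2}=\ket{g}{2}S$ and $(1\bt S)\ket{\xi}{1}=\ket{\xi}{1}S$. The first formula only needs $B^{op}$-linearity, and the second only $B$-linearity. If $S$ or $S'$ is a morphism, then $S\bt1$ and $1\bt S'$ commute.

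A bilinear operator $c\colon K\bt L\to L\bt K$ is determined by its \emph{coefficients}
\[
c(g,\xi):=\bra{g}{2}c\ket{\xi}{1}\in\cL(L)\qquad(g\in G(K),\ \xi\in E(K)).
\]
If $c'\colon K'\bt L\to L\bt K'$ is another such operator, the definitions give
\begin{equation}\label{eq:product}
\big((c\bt1)(1\bt c')\big)(g\otimes g',\xi\otimes\xi')=c(g,\xi)\,c'(g',\xi').
\end{equation}
Assume that $c$ is unitary, that morphisms $\varrho\colon H_{\mu}\to K'\bt K$ and $\bar\varrho\colon H_{\mu}\to K\bt K'$ solve the conjugate equations, and that $(c\bt1)(1\bt c')(\bar\varrho\bt1)=1\bt\bar\varrho$. Then $(1\bt c')(\bar\varrho\bt1)=(c^{*}\bt1)(1\bt\bar\varrho)$, and hence
\begin{equation}\label{eq:bend}
c^{*}=(1\bt1\bt\varrho^{*})(1\bt c'\bt1)(\bar\varrho\bt1\bt1).
\end{equation}

A \emph{reflection} is an antiunitary $j\colon K\to K'$ with $jE(K)J_{\mu}=G(K')$ and $jG(K)J_{\mu}=E(K')$. By \cite[Lemma 3.9]{T}, followed by the flip, reflections $j\colon K\to K'$ and $j'\colon L\to L'$ induce a reflection $\Theta\colon K\bt L\to L'\bt K'$ with
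\[
\Theta\ket{\xi}{1}=\ket{j\xi J_{\mu}}{2}j',\qquad \Theta\ket{g}{2}=\ket{j'gJ_{\mu}}{1}j.
\]
We use the letter $\Theta$ for any number of factors. Conjugation by $\Theta$ reverses the order of $\bt$.

\paragraph{Compact $C^{*}$-quantum groupoids}
We take the modular element to be $1$. This is achieved by rescaling $\mu$ by a central element \cite[Corollary 4.13]{T}. The data are then a unital $C^{*}$-algebra $A$, commuting unital embeddings $r\colon B\to A$ and $s\colon B^{op}\to A$, maps $\phi\colon A\to B$ and $\psi\colon A\to B^{op}$, an involutive $*$-antiautomorphism $R$, and a comultiplication $\Delta$. The maps $r\phi$ and $s\psi$ are conditional expectations, and $\nu:=\mu\phi=\mu^{op}\psi$ is a faithful KMS-state whose modular group preserves $r(B)$ and $s(B^{op})$. Moreover, $R(r(b))=s(b^{op})$ and $\phi(R(a))=\psi(a)^{op}$.

Let $H$, $\Omega$, $J$ be the GNS-space, cyclic vector and modular conjugation of $\nu$, and put $a^{op}=Ja^{*}J$. Define isometries $\zp,\zeta_{\psi}\colon H_{\mu}\to H$ by $\zp b\zeta=r(b)\Omega$ and $\zeta_{\psi}b^{op}\zeta=s(b^{op})\Omega$, and put
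\[
\halpha=[A\zp],\qquad \beta=[A^{op}\zp]=J\halpha J_{\mu},\qquad \alpha=[A^{op}\zeta_{\psi}].
\]
We obtain two bimodules $H:=(H,\alpha,\beta)$ and $H_{\phi}:=(H,\halpha,\beta)$. The actions on the first one are $r$ and $s$, and $I\colon a\Omega\mapsto R(a)^{*}\Omega$ is a reflection of it \cite[Proposition 3.8]{T}. As Hilbert spaces, $H\bt H=H\bt H_{\phi}$.

The comultiplication is a unital $*$-homomorphism $\Delta\colon A\to\cL(H\bt H)$. We put
\[
T_{x}(a):=\bra{\zp}{2}\Delta(a)\ket{x^{op}\zp}{2}\qquad(a,x\in A).
\]
The axioms of \cite[Definition 4.8]{T} can be stated as follows.
\begin{itemize}
\item[(A1)] $[\Delta(A)\ket{\beta}{2}]=[\ket{\beta}{2}A]=[\Delta(A)\ket{\zp}{2}A]$, and likewise with $\ket{\alpha}{1}$ and $\ket{\zeta_{\psi}}{1}$.
\item[(A2)] $G(H\bt H)$ is the closed span of the spaces $S\beta$, where $S\colon H\to H\bt H$ satisfies $Sa=\Delta(a)S$, $S\beta\subseteq G(H\bt H)$ and $S^{*}G(H\bt H)\subseteq\beta$. The same holds for $\alpha$ and $E(H\bt H)$.
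\item[(A3)] $(\Id\ast\Delta)\Delta=(\Delta\ast\Id)\Delta$. Here $\Id\ast\Delta$ is characterized by $(\Id\ast\Delta)(y)(1\bt S)=(1\bt S)y$ for $S$ as in (A2), and $\Delta\ast\Id$ symmetrically.
\item[(A4)] $\bra{\zp}{2}\Delta(a)\ket{\zp}{2}=r(\phi(a))$ and $\bra{\zeta_{\psi}}{1}\Delta(a)\ket{\zeta_{\psi}}{1}=s(\psi(a))$.
\item[(A5)] $\Theta\Delta(a)\Theta=\Delta(IaI)$ and $R(T_{x}(a))=T_{a}(x)$.
\end{itemize}
Given the other axioms, (A5) is equivalent to strong invariance by \cite[Lemma 4.7, Theorem 5.8]{T}. Condition (A1) implies that $\Delta(A)$ lies in the fiber product $A\ast A$ and commutes with $1\bt A^{op}$.

We use three further results.
\begin{itemize}
\item The map $\tau(b):=\phi(s(b^{op}))$ is a conditional expectation onto a subalgebra $C\subseteq Z(B)=B\cap B^{op}$, on which $r$ and $s$ agree \cite[Proposition 4.10]{T}. We also write $\tau(b^{op})=\tau(b)$. The spectrum $O$ of $C$ is the \emph{orbit space}.
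\item There is a unitary morphism $c_{\phi}\colon H_{\phi}\bt H\to H\bt H_{\phi}$ with
\begin{equation}\label{eq:regular}
c_{\phi}\ket{a\zp}{1}=\Delta(a)\ket{\zp}{2}.
\end{equation}
This is the unitary $W^{*}$ of \cite[Theorem 5.10]{T}, composed with the flip.
\item The operators $\lambda(x)\colon a\Omega\mapsto T_{x}(a)\Omega$ are bounded, the dual $\hA=[\lambda(A)]$ is a $C^{*}$-algebra, and $J\hA J=\hA$ \cite[Proposition 7.1]{T}.
\end{itemize}

\paragraph{Corepresentations and intertwiners}
Until the end of Section 3, we fix a compact $C^{*}$-quantum groupoid $A$.

\begin{definition}
A \emph{corepresentation} is a bimodule $K$ with a unitary morphism $c\colon K\bt H\to H\bt K$ whose coefficients lie in $A$ and satisfy
\begin{equation}\label{eq:corep}
\Delta(c(g,\xi))=\bra{g}{3}(1\bt c)(c\bt1)\ket{\xi}{1}.
\end{equation}
An \emph{intertwiner} from $(K,c)$ to $(K',c')$ is a morphism $t$ with $c'(t\bt1)=(1\bt t)c$.
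\end{definition}

The tensor product of $(K,c)$ and $(K',c')$ is $(K\bt K',(c\bt1)(1\bt c'))$. It is a corepresentation by \eqref{eq:product}, applied with $L=H$ and with $L=H\bt H$. We obtain a $C^{*}$-tensor category. Its unit $\one=H_{\mu}$ has the coefficients $r(b)s(b'^{op})$, and $\End(\one)=\{z\in Z(B)\mid r(z)=s(z)\}=C$.

\begin{lemma}\label{lem:regular}
$(H_{\phi},c_{\phi})$ is a corepresentation, and its coefficients span a dense subspace of $A$.
\end{lemma}
\begin{proof}
By (A1), $[\bra{\beta}{2}\Delta(A)\ket{\zp}{2}]=[A\bra{\beta}{2}\ket{\zp}{2}]=A$. For $h\in\beta$, the operator $S=c_{\phi}\ket{h}{2}$ is as in (A2), and $S\zp=\ket{\zp}{2}h$. Hence
\[
(1\bt c_{\phi})(c_{\phi}\bt1)\ket{a\zp}{1}\ket{h}{2}=(1\bt S)\Delta(a)\ket{\zp}{2}=(\Id\ast\Delta)(\Delta(a))\ket{\zp}{3}\ket{h}{2}.
\]
Now \eqref{eq:corep} follows from (A3) and the relation $\bra{g}{3}(\Delta\ast\Id)(y)\ket{\zp}{3}=\Delta(\bra{g}{2}y\ket{\zp}{2})$.
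\end{proof}

For a corepresentation $(K,c)$ and $g\in G(K)$, put $t_{g}:=\bra{g}{2}c\ket{\zp}{2}\colon K\to H$. Directly from the definitions,
\begin{equation}\label{eq:tg}
t_{g}\xi=c(g,\xi)\zp,\qquad \bra{g}{3}(1\bt c)(c\bt1)\ket{\xi}{1}\ket{\zp}{2}=(1\bt t_{g})c\ket{\xi}{1},
\end{equation}
and $t_{g}t=t_{t^{*}g}$ for every intertwiner $t$ into $K$.

\begin{lemma}\label{lem:tg}
\begin{enumerate}
\item If $K$ is finite, then $t_{g}$ is an intertwiner from $K$ to $H_{\phi}$.
\item If $K=H_{\phi}$ and $g=Jx\zp J_{\mu}$, then $c_{\phi}(g,a\zp)=T_{x}(a)$ and $t_{g}=\lambda(x)$. The algebra $\hA$ is an ideal in $\End(H_{\phi})$, and $[\hA\halpha]=\halpha$, $[\hA\beta]=\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For every $K$, the operator $t_{g}$ and its adjoint preserve the spaces $G$, because the three factors of $t_{g}$ do. By \eqref{eq:regular}--\eqref{eq:tg}, we have $t_{g}E(K)\subseteq\halpha$ and $c_{\phi}(t_{g}\bt1)=(1\bt t_{g})c$. Thus $t_{g}$ is an intertwiner as soon as $t_{g}^{*}\halpha\subseteq E(K)$.

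i) If $(\xi_{k})$ is a frame of $E(K)$, then $t_{g}^{*}=\sum_{k}\xi_{k}(t_{g}\xi_{k})^{*}$ has this property.

ii) The formulas hold because $g=(x^{op})^{*}\zp$. Since $\hA$ is self-adjoint and preserves $\halpha$, it consists of intertwiners. It is an ideal because $t_{g}t=t_{t^{*}g}$. Finally, $[\hA\halpha]=\halpha$ by Lemma \ref{lem:regular}, and conjugation by $J$ gives $[\hA\beta]=\beta$.
\end{proof}

\section{The Peter--Weyl theorem}

We show that the dual is discrete over each orbit. In the transitive case, we deduce that the finite corepresentations form a rigid category.

\paragraph{The structure of the dual}
For $z\in C$ and $g\in\beta$, we have $t_{gz^{*}}=s(z)t_{g}=r(z)t_{g}=t_{g}r(z)$. So $r(C)$ consists of central multipliers of $\hA$. For $o\in O$, we form the fiber $\hA_{o}=\hA/[r(\ker o)\hA]$.

\begin{theorem}\label{thm:pw}
Let $A$ be any compact $C^{*}$-quantum groupoid.
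\begin{enumerate}
\item Each fiber $\hA_{o}$ is a $c_{0}$-direct sum of algebras of compact operators on Hilbert spaces. In particular, $\hA$ is liminal.
\item The elements $a\in A$ for which $\Delta(a)\ket{\zp}{2}$ is a finite sum $\sum_{k}\ket{g_{k}}{2}a_{k}$, with $g_{k}\in\beta$ and $a_{k}\in A$, are dense in $A$.
\end{enumerate}
\end{theorem}

The proof rests on the following estimates. Note that the norm of an element of $\hA$ can be computed on the Hilbert module $\halpha$, where $\|a\zp\|^{2}=\|\phi(a^{*}a)\|$.

\begin{lemma}\label{lem:estimates}
\begin{enumerate}
\item $\hA\subseteq[\halpha\halpha^{*}]\cap[\beta\beta^{*}]$.
\item $T_{x}(a)T_{x}(a)^{*}\leq\|\phi(a^{*}a)\|\,s(\phi(x^{*}x)^{op})$ for all $a,x\in A$.
\item $\|\lambda(y)t_{g}\|^{2}\leq\|y\|^{2}\,\|\tau(g^{*}g)\|$ for all $y\in A$, $g\in\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $T_{a}(x)=\bra{h}{2}\Delta(x)\ket{\zp}{2}$, where $h=Ja\zp J_{\mu}$ has norm $\|a\zp\|$.

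i) By (A1), $\Delta(x)\ket{\zp}{2}$ lies within $\epsilon$ of a finite sum $\sum_{k}\ket{y_{k}^{op}\zp}{2}a_{k}$. Then $T_{a}(x)$ lies within $\epsilon\|a\zp\|$ of $\sum_{k}s(\phi(y_{k}a)^{op})a_{k}$. By (A5), $T_{x}(a)$ lies within the same distance of $\sum_{k}R(a_{k})r(\phi(y_{k}a))$. Therefore $\|\lambda(x)-\sum_{k}R(a_{k})\zp\zp^{*}y_{k}\|\leq\epsilon$. The inclusion for $\beta$ follows by conjugation with $J$.

ii) By (A4), $T_{a}(x)^{*}T_{a}(x)\leq\|h\|^{2}r(\phi(x^{*}x))$. Apply $R$.

iii) By continuity, we may assume $g=Jx\zp J_{\mu}$, so that $g^{*}g=\phi(x^{*}x)^{op}$. Let $a\in A$ and $a'=T_{x}(a)$. Applying $\phi$ to ii), we get
\[
\|\phi(a'a'^{*})\|\leq\|a\zp\|^{2}\|\tau(g^{*}g)\|.
\]
Since $T_{y}(a')^{*}=T_{y^{*}}(a'^{*})$, a second application of ii) gives
\[
\|\lambda(y)t_{g}a\zp\|^{2}\leq\|T_{y}(a')\|^{2}\leq\|y\|^{2}\|\phi(a'a'^{*})\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pw}]
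i) Let $k=\lambda(y)t_{g}$ and $e\in\hA$. For positive $z\in C$, we have $ker(z)=\lambda(y)t_{e^{*}gz}$, where $ker(z)$ is the product of $k$, $e$ and $r(z)$. By the lemma, the square of its norm is at most $\|y\|^{2}\|z^{2}\tau(g^{*}ee^{*}g)\|$. Take the infimum over all $z$ with $z(o)=1$. This gives
\[
\|k_{o}e_{o}\|^{2}\leq\omega(e_{o}e_{o}^{*}),
\]
where $\omega\colon f_{o}\mapsto\|y\|^{2}\tau(g^{*}fg)(o)$ is a well-defined positive functional on $D:=\hA_{o}$.

Let $(e_{n})$ be a sequence of pairwise orthogonal positive contractions in $D$. Then $\sum_{n}\omega(e_{n}^{2})<\infty$, so $\|k_{o}e_{n}\|\to0$. The elements $k_{o}$ span a dense subspace of $D$. Hence
\[
\|fe_{n}\|\to0\quad\text{for every }f\in D\text{ and every such sequence }(e_{n}).
\]
By functional calculus, the spectrum of a self-adjoint element of $D$ can therefore accumulate only at $0$. So $D$ is the closed span of its projections. For a projection $p$, the algebra $pDp$ contains no infinite orthogonal family of non-zero positive elements, so it is finite-dimensional. Thus $D$ is the closed span of projections $p$ with $pDp=\C p$. Each of these generates an ideal isomorphic to $\cK(Dp)$, and two such ideals are equal or orthogonal. This proves the first assertion. The second follows because every irreducible representation of $\hA$ factors through a fiber.

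ii) The linear span of $\beta\beta^{*}$ is a dense ideal in $[\beta\beta^{*}]$. It therefore contains $f=(e-\epsilon)_{+}$ for all positive $e\in\hA$ and $\epsilon>0$. If $g\in f\beta$, then $t_{g}\in\hA f$, so $t_{g}$ is a finite sum $\sum_{k}g_{k}h_{k}^{*}$ with $g_{k},h_{k}\in\beta$. By \eqref{eq:corep} and \eqref{eq:tg},
\[
\Delta(c_{\phi}(g,\xi))\ket{\zp}{2}=\sum_{k}\ket{g_{k}}{2}c_{\phi}(h_{k},\xi).
\]
Such elements $g$ are dense in $\beta$, and Lemma \ref{lem:regular} completes the proof.
\end{proof}

\paragraph{Finite corepresentations}
Denote by $\cC(A)$ the $C^{*}$-tensor category of finite corepresentations.

\begin{proposition}\label{prop:finite}
Up to isomorphism, the objects of $\cC(A)$ are the ranges $pH_{\phi}^{n}$ of the projections $p\in M_{n}(\hA)$. Moreover, $\Hom(pH_{\phi}^{n},qH_{\phi}^{n})=qM_{n}(\hA)p$.
\end{proposition}
\begin{proof}
These ranges are finite by Lemma \ref{lem:estimates} i), and the formula for the intertwiners follows from Lemma \ref{lem:tg} ii). Let $K$ be finite, and let $g_{1},\dots,g_{n}$ be a frame of $G(K)$. Then
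\[
\sum_{l}t_{g_{l}}^{*}t_{g_{l}}=\bra{\zp}{2}c^{*}c\ket{\zp}{2}=1,
\]
so $t=(t_{g_{l}})_{l}$ is an isometric intertwiner $K\to H_{\phi}^{n}$. The entries of $tt^{*}$ are multipliers of $\hA$. They lie in $[\halpha\halpha^{*}]$ because $E(K)$ has a frame. An approximate unit of $\hA$ is also one for $[\halpha\halpha^{*}]$, so the entries lie in $\hA$.
\end{proof}

\begin{theorem}\label{thm:rigid}
If $A$ is transitive, then $\cC(A)$ is a rigid $C^{*}$-tensor category. The coefficients of its objects span a dense subalgebra of $A$, and $\phi$ vanishes on the coefficients of every simple object not isomorphic to $\one$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:pw} and Proposition \ref{prop:finite}, every object is a finite sum of simple ones. The unit is simple because $C=\C$. The algebra $\hA$ has an approximate unit of projections $p$, and $c_{\phi}(pg,p\xi)\to c_{\phi}(g,\xi)$. With \eqref{eq:product}, this proves the assertion about the subalgebra. Next, $\zp\colon\one\to H_{\phi}$ is an intertwiner by Lemma \ref{lem:tg} i), and
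\begin{equation}\label{eq:haar}
\phi(c(g,\xi))=\zp^{*}t_{g}\xi,\qquad\text{where }\zp^{*}t_{g}\in\Hom(K,\one).
\end{equation}
This proves the assertion about $\phi$.

It remains to find conjugates. We claim:
\begin{quote}
$(*)$ If $U$ is simple and $0\neq\xi\in E(U)$, there are a simple object $V$, an element $\xi'\in E(V)$ and an intertwiner $t\colon\one\to U\bt V$ with $t^{*}(\xi\otimes\xi')\neq0$.
\end{quote}
Indeed, $c\ket{\xi}{1}\neq0$ because $r$ is injective, so some coefficient $a=c(g,\xi)$ is non-zero. By faithfulness and density, $\phi(aa')\neq0$ for a coefficient $a'=c'(g',\xi')$ of a simple object $V$. Now apply \eqref{eq:product} and \eqref{eq:haar}.

Let $U$ be simple. By $(*)$, there are a simple object $V$ and an intertwiner $0\neq\bar\varrho\colon\one\to U\bt V$. Choose $\xi\in E(U)$ such that $\eta:=\bra{\xi}{1}\bar\varrho\in E(V)$ is non-zero. By $(*)$ again, there are a simple object $U'$, an element $\xi'\in E(U')$ and an intertwiner $\varrho\colon\one\to V\bt U'$ with $\varrho^{*}(\eta\otimes\xi')\neq0$. The intertwiner $z=(1\bt\varrho^{*})(\bar\varrho\bt1)\colon U'\to U$ satisfies $\xi^{*}z\xi'=\varrho^{*}(\eta\otimes\xi')\neq0$. So we may assume $U'=U$ and $z=1$. The scalar $z'=(\varrho^{*}\bt1)(1\bt\bar\varrho)\in\End(V)$ satisfies $(1\bt z')\bar\varrho=(z\bt1)\bar\varrho$, whence $z'=1$. Thus $V$ is conjugate to $U$.
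\end{proof}

\begin{remark}\label{rem:sharp}
Transitivity is needed for the density statement. Let $\Gamma$ be the \'etale group bundle over $[0,1]$ with fiber $\mathbb{Z}/2$ over $(0,1]$ and trivial fiber at $0$. The dual of $C^{*}_{r}(\Gamma)$ is $C[0,1]\oplus C_{0}(0,1]$ \cite[\S9]{T}. Matrix algebras over the second summand contain no non-zero projections. So $C^{*}_{r}(\Gamma)$ has the same finite corepresentations as its unit space.
\end{remark}

\section{Actions of tensor categories and quasi-invariant states}

We now describe the classifying data and turn them into bimodules.

\paragraph{Actions}
Let $\cC$ be a rigid $C^{*}$-tensor category. An \emph{action} of $\cC$ on $B$ is a unitary tensor functor $F$ from $\cC$ to the correspondences over $B$. We identify $F(U)\otimes_{B}F(V)$ with $F(U\otimes V)$ and write $t$ for $F(t)$.

Let $\varrho_{U}\colon\one\to\bar U\otimes U$ and $\bar\varrho_{U}\colon\one\to U\otimes\bar U$ be standard solutions of the conjugate equations, and let $d_{U}=\varrho_{U}^{*}\varrho_{U}$. Standard solutions are unique up to unitaries and are compatible with sums and tensor products \cite[\S2.2]{NT}. We suppress these unitaries. For $\xi\in F(U)$, put $\xi^{\sharp}:=\bra{\xi}{1}\bar\varrho_{U}\in F(\bar U)$. This map is bounded and antilinear, and the conjugate equations give
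\begin{gather*}
\varrho_{U}^{*}(\xi^{\sharp}\otimes\eta)=\ip{\xi}{\eta},\qquad \xi^{\sharp\sharp}=\xi,\qquad (b\xi b')^{\sharp}=b'^{*}\xi^{\sharp}b^{*},\\
(\xi\otimes\eta)^{\sharp}=\eta^{\sharp}\otimes\xi^{\sharp},\qquad (t\xi)^{\sharp}=\bar t\xi^{\sharp}.
\end{gather*}
Here $t\mapsto\bar t$ is the conjugation functor, which preserves adjoints. Approximating $\bar\varrho_{U}$ by finite sums in the conjugate equation, one sees that the identity of $F(U)$ is compact. So $F(U)$ has a frame $(\xi_{k})$, and $\bar\varrho_{U}=\sum_{k}\xi_{k}\otimes\xi_{k}^{\sharp}$.

Put $K_{U}:=F(U)\otimes_{B}H_{\mu}$. We regard $F(U)$ as a subspace of $\cL(H_{\mu},K_{U})$.

\begin{definition}
A \emph{modular group} on $F(U)$ is a pointwise norm-continuous one-parameter group $\sigma$ of linear maps such that
\[
\sigma_{t}(b\xi b')=\sigma^{\mu}_{t}(b)\sigma_{t}(\xi)\sigma^{\mu}_{t}(b'),\qquad \ip{\sigma_{t}(\xi)}{\sigma_{t}(\eta)}=\sigma^{\mu}_{t}(\ip{\xi}{\eta}),
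\]
and such that the positive operator $\nabla_{U}$ on $K_{U}$ given by $\nabla_{U}^{it}\xi\zeta=\sigma_{t}(\xi)\zeta$ satisfies
\begin{equation}\label{eq:kms}
\|\nabla_{U}^{1/2}\xi\zeta\|=\|\xi^{\sharp}\zeta\|\quad\text{for all }\xi\in F(U).
\end{equation}
We call $\mu$ \emph{quasi-invariant} for $F$ if every $F(U)$ has a modular group.
\end{definition}

For a group acting on a compact space, this says that the measure is quasi-invariant with continuous Radon--Nikodym derivatives. For $B=\C$, it is no restriction. Since $\nabla_{U}^{1/2}$ is closed, it suffices to check \eqref{eq:kms} on a dense subspace of $F(U)$.

\begin{lemma}\label{lem:modular}
Modular groups are unique, commute with morphisms, and pass to direct sums and subobjects. The tensor product of two modular groups is a modular group. If $\mu$ is quasi-invariant, then $\sigma_{t}(\xi^{\sharp})=\sigma_{t}(\xi)^{\sharp}$.
\end{lemma}
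\begin{proof}
The invariant subspace $F(U)\zeta$ is a core for $\nabla_{U}^{1/2}$, so \eqref{eq:kms} determines $\nabla_{U}$. Unitaries in $\End(U)$ preserve the right hand side of \eqref{eq:kms} and hence commute with $\nabla_{U}$. Direct sums clearly have modular groups. The assertions on morphisms and subobjects follow.

Polarization of \eqref{eq:kms} gives $\mu(\ip{\xi^{\sharp}}{\xi'^{\sharp}})=\mu(\ip{\xi'}{\sigma_{-i}(\xi)})$ for analytic $\xi$. Let $\xi\in F(U)$ and $\eta\in F(V)$ be analytic, and put $b=\ip{\eta^{\sharp}}{\eta'^{\sharp}}$, $b'=\ip{\xi'}{\sigma_{-i}(\xi)}$. Then
\begin{align*}
\mu(\ip{\eta^{\sharp}\otimes\xi^{\sharp}}{\eta'^{\sharp}\otimes\xi'^{\sharp}})
&=\mu(\ip{\xi^{\sharp}}{(\xi'b^{*})^{\sharp}})=\mu(bb')=\mu(\ip{\eta^{\sharp}}{(b'^{*}\eta')^{\sharp}})\\
&=\mu(\ip{\xi'\otimes\eta'}{\sigma_{-i}(\xi)\otimes\sigma_{-i}(\eta)}).
\end{align*}
This proves \eqref{eq:kms} for the tensor product. Finally, $\bar\varrho_{U}$ is a morphism and therefore fixed by $\sigma_{t}\otimes\sigma_{t}$, which gives the last formula.
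\end{proof}

\paragraph{The associated bimodules}
Let $\mu$ be quasi-invariant. By \eqref{eq:kms}, there are antiunitaries $J_{U}\colon K_{U}\to K_{\bar U}$ with $J_{U}\nabla_{U}^{1/2}\xi\zeta=\xi^{\sharp}\zeta$. For analytic $\xi$ we have $J_{U}\xi\zeta=\sigma_{i/2}(\xi)^{\sharp}\zeta$, so $J_{\bar U}J_{U}=1$. Put
\[
g(\eta):=J_{\bar U}\eta^{\sharp}J_{\mu}\in\cL(H_{\mu},K_{U})\qquad(\eta\in F(U)).
\]

\begin{lemma}\label{lem:bimodules}
With $E(K_{U})=F(U)$ and $G(K_{U})=g(F(U))$, the assignment $U\mapsto K_{U}$ is a unitary tensor functor into the finite bimodules. Each $J_{U}$ is a reflection, and
\[
g(t\eta)=tg(\eta),\qquad g(\eta\otimes\eta')=g(\eta)\otimes g(\eta').
\]
\end{lemma}
\begin{proof}
For analytic $b$ and $\eta$,
\[
g(\eta)b\zeta=J_{\bar U}(\sigma^{\mu}_{i/2}(b)\eta)^{\sharp}\zeta=b\,\sigma_{-i/2}(\eta)\zeta.
\]
So $g(\eta)$ is the $B$-linear operator with $g(\eta)\zeta=\nabla_{U}^{1/2}\eta\zeta$. In particular, the action of $B$ defined by $G(K_{U})$ is the given left action, which preserves $F(U)$. The remaining conditions on $G(K_{U})=J_{\bar U}F(\bar U)J_{\mu}$ follow from those on $F(\bar U)$ by conjugation. We have $K_{U}\bt K_{V}=F(U)\otimes_{B}K_{V}=K_{U\otimes V}$, and for analytic $\eta,\eta'$,
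\[
(g(\eta)\otimes g(\eta'))\zeta=\ket{\sigma_{-i/2}(\eta)}{1}g(\eta')\zeta=\sigma_{-i/2}(\eta\otimes\eta')\zeta.
\]
The two formulas now follow from Lemma \ref{lem:modular}.
\end{proof}

\section{The compact $C^{*}$-quantum groupoid of an action}

Fix an action $F$ of $\cC$ on $B$ for which $\mu$ is quasi-invariant. We construct the algebra and its Haar weights first, and then the comultiplication.

\paragraph{The algebra and the Haar weights}
Put $\cA_{F}:=\bigoplus_{U\in\Irr\cC}F(U)\odot\overline{F(U)}$ and write $m(\xi,\eta)$ for $\xi\odot\bar\eta$. This notation extends uniquely to $\xi,\eta\in F(U)$, for arbitrary $U$, in such a way that $m$ is sesquilinear and $m(t\xi,\eta)=m(\xi,t^{*}\eta)$. The formulas
\[
m(\xi,\eta)m(\xi',\eta')=m(\xi\otimes\xi',\eta\otimes\eta'),\qquad m(\xi,\eta)^{*}=m(\xi^{\sharp},\eta^{\sharp})
\]
make $\cA_{F}$ a unital $*$-algebra. We put
\[
r(b)=m(b,1),\qquad s(b^{op})=m(1,b^{*}),\qquad R(m(\xi,\eta))=m(\eta,\xi)^{*}.
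\]
We define $\phi(r(b)s(b'^{op}))=b\mu(b')$ and $\psi(r(b)s(b'^{op}))=\mu(b)b'^{op}$, and let $\phi,\psi$ vanish on the summands $U\neq\one$. Finally, $\nu=\mu\phi$.

\begin{theorem}\label{thm:construction}
The functional $\nu$ is a state, and the closure $A_{F}$ of $\cA_{F}$ in its GNS-representation is a transitive compact $C^{*}$-quantum groupoid. It has corepresentations $(K_{U},c_{U})$ with $c_{U}(g(\eta),\xi)=m(\xi,\eta)$, and $U\mapsto(K_{U},c_{U})$ is a unitary tensor equivalence $\cC\to\cC(A_{F})$. The dual is $\bigoplus_{U\in\Irr\cC}\cK(\overline{K_{U}})$.
\end{theorem}

The proof takes up the rest of this section. Let $(\xi_{k})$ be a frame of $F(U)$ and $(\eta_{l}^{\sharp})$ a frame of $F(\bar U)$. Then $(g(\eta_{l}))$ is a frame of $G(K_{U})$. Since $\varrho_{U}=\sum_{l}\eta_{l}^{\sharp}\otimes\eta_{l}$ and $\bar\varrho_{U}=\sum_{k}\xi_{k}\otimes\xi_{k}^{\sharp}$, we have
\begin{equation}\label{eq:unitary}
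\sum_{l}m(\xi,\eta_{l})^{*}m(\xi',\eta_{l})=r(\xi^{*}\xi'),\qquad
\sum_{k}m(\xi_{k},\eta)m(\xi_{k},\eta')^{*}=s(g(\eta)^{*}g(\eta')).
\end{equation}
Moreover,
\begin{equation}\label{eq:expand}
m(\xi,\eta)=\sum_{k}m(\xi_{k},\eta)r(\xi_{k}^{*}\xi)=\sum_{l}s(g(\eta)^{*}g(\eta_{l}))m(\xi,\eta_{l}).
\end{equation}

\begin{lemma}\label{lem:graph}
The maps $r,s,\phi,\psi,R$ extend to $A_{F}$ and have the properties listed in Section 2. We have $H=\bigoplus_{U\in\Irr\cC}K_{U}\otimes\overline{K_{U}}$. With $v_{\omega}\colon K_{U}\to H$, $\omega'\mapsto\omega'\otimes\bar\omega$,
\begin{equation}\label{eq:gns}
m(\xi,\eta)\zp=d_{U}^{-1/2}v_{\eta\zeta}\,\xi,\qquad Jv_{\omega}=v_{J_{U}\omega}J_{U}.
\end{equation}
In particular, the maps $v_{\omega}$ exhibit $H_{\phi}$ as a direct sum of copies of the bimodules $K_{U}$.
\end{lemma}
\begin{proof}
Let $\xi,\eta\in F(U)$ and $\xi',\eta'\in F(V)$, where $U,V\in\Irr\cC$. The component of $m(\xi,\eta)^{*}m(\xi',\eta')$ at $\one$ is $\delta_{UV}d_{U}^{-1}m(\xi^{*}\xi',\eta^{*}\eta')$. Hence $\nu$ is a faithful state on $\cA_{F}$, and we can take
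\[
m(\xi,\eta)\Omega=d_{U}^{-1/2}\,\xi\zeta\otimes\overline{\eta\zeta}.
\]
By \eqref{eq:unitary} and \eqref{eq:expand}, the operator $m(\xi,\eta)$ is bounded in every $*$-representation, by $\|\xi\|\|\eta\|$ times a constant depending only on $U$.

By Lemma \ref{lem:modular}, the maps $\sigma^{\nu}_{t}\colon m(\xi,\eta)\mapsto m(\sigma_{t}(\xi),\sigma_{-t}(\eta))$ are $\nu$-preserving $*$-automorphisms. They extend to a continuous one-parameter group on $A_{F}$. For analytic $\xi,\eta$, the map $\sigma^{\nu}_{-i/2}$ applies $\sigma_{-i/2}$ to both variables. So $a^{*}\Omega=(\bigoplus J_{U}\otimes\overline{J_{U}})\sigma^{\nu}_{-i/2}(a)\Omega$ on a dense invariant $*$-algebra of analytic elements. Therefore $\nu$ is a KMS-state, hence faithful on $A_{F}$, and $J=\bigoplus J_{U}\otimes\overline{J_{U}}$.

The maps $\phi$ and $\psi$ are the compressions by $\zp$ and $\zeta_{\psi}$. The antiunitary $I\colon\omega\otimes\bar\omega'\mapsto\omega'\otimes\bar\omega$ satisfies $Im(\xi,\eta)I=m(\eta,\xi)$. So $\phi,\psi,R$ extend to $A_{F}$, and the required identities hold on $\cA_{F}$. Finally, \eqref{eq:gns} shows that $\halpha$ and $\beta=J\halpha J_{\mu}$ are the closed spans of the spaces $v_{\omega}E(K_{U})$ and $v_{\omega}G(K_{U})$, respectively.
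\end{proof}

\paragraph{Half-braidings}
A \emph{half-braiding} on a bimodule $L$ is a family of bilinear unitaries $c_{U}\colon K_{U}\bt L\to L\bt K_{U}$, natural in $U\in\cC$, such that $c_{\one}=1$ and $c_{U\otimes V}=(c_{U}\bt1)(1\bt c_{V})$.

\begin{lemma}\label{lem:braiding}
The formula $\pi(m(\xi,\eta))=c_{U}(g(\eta),\xi)$ is a bijection between the half-braidings on $L$ and the $*$-representations $\pi$ of $\cA_{F}$ on $L$ for which $\pi r$ and $\pi s$ are the given actions.
\end{lemma}
\begin{proof}
Given $\pi$, put $c_{U}\ket{\xi}{1}=\sum_{l}\ket{g(\eta_{l})}{2}\pi(m(\xi,\eta_{l}))$. By \eqref{eq:unitary} and \eqref{eq:expand}, this defines a unitary with the stated coefficients. The other conditions are read off from the coefficients, using \eqref{eq:product} and Lemma \ref{lem:bimodules}.

Conversely, a half-braiding defines a homomorphism $\pi$ by the same two results. To see that $\pi$ preserves adjoints, consider
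\[
\sum_{k,l}\pi(m(\xi,\eta_{l}))^{*}\,\pi(m(\xi_{k},\eta_{l}))\,\pi(m(\xi_{k},\eta)^{*}).
\]
If we sum over $l$ first and use $c_{U}^{*}c_{U}=1$ and \eqref{eq:expand}, we get $\pi(m(\xi,\eta)^{*})$. If we sum over $k$ first and use \eqref{eq:unitary} and \eqref{eq:expand}, we get $\pi(m(\xi,\eta))^{*}$.
\end{proof}

From now on, $(c_{U})$ is the half-braiding of the GNS-representation on $H=(H,\alpha,\beta)$. The reflections $\Theta$ are formed from $I$ and the $J_{U}$.

\begin{lemma}\label{lem:morphism}
We have $\Theta c_{U}\Theta^{-1}=c_{\bar U}^{*}$, and each $c_{U}$ is a morphism of bimodules.
\end{lemma}
\begin{proof}
Since $\Theta\ket{\xi}{1}=\ket{g(\xi^{\sharp})}{2}I$ and $\Theta\ket{g(\eta)}{2}=\ket{\eta^{\sharp}}{1}I$, the first claim amounts to the identity $Im(\xi,\eta)I=m(\eta^{\sharp},\xi^{\sharp})^{*}$, which holds.

For simple $U$, \eqref{eq:gns} gives
\[
c_{U}\ket{\zp}{2}=d_{U}^{-1/2}\sum_{l}\ket{g(\eta_{l})}{2}v_{\eta_{l}\zeta}.
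\]
This operator maps $G(K_{U})$ into $G(H\bt K_{U})$. Since $c_{U}(1\bt x^{op})=(x^{op}\bt1)c_{U}$ and $\beta=[A_{F}^{op}\zp]$, we get $c_{U}G(K_{U}\bt H)\subseteq G(H\bt K_{U})$. By naturality, this holds for all $U$. Now \eqref{eq:bend}, with $c'=c_{\bar U}$, gives the corresponding inclusion for $c_{U}^{*}$. Conjugation by $\Theta$ gives the two inclusions for $E$.
\end{proof}

\paragraph{The comultiplication}
The unitaries $c^{\Delta}_{U}:=(1\bt c_{U})(c_{U}\bt1)$ form a half-braiding on $H\bt H$. Let $\Delta$ be the corresponding $*$-representation of $\cA_{F}$.

\begin{proof}[Proof of Theorem \ref{thm:construction}]
By Lemmas \ref{lem:graph} and \ref{lem:morphism}, there is a unitary morphism $c_{\phi}\colon H_{\phi}\bt H\to H\bt H_{\phi}$ with $c_{\phi}(v_{\omega}\bt1)=(1\bt v_{\omega})c_{U}$. By \eqref{eq:gns}, $\bra{g(\eta)}{2}c_{U}\ket{\zp}{2}=d_{U}^{-1/2}v_{\eta\zeta}$ for simple $U$. So the formal identity \eqref{eq:tg} shows that \eqref{eq:regular} holds on $\cA_{F}$. Therefore
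\[
\Delta(a)=c_{\phi}(a\bt1)c_{\phi}^{*},
\]
and $\Delta$ extends to $A:=A_{F}$. Lemma \ref{lem:morphism} gives $\Theta c^{\Delta}_{U}\Theta^{-1}=(c^{\Delta}_{\bar U})^{*}$, that is, $\Theta\Delta(a)\Theta=\Delta(IaI)$. It is thus enough to check the halves of (A1), (A2) and (A4) that involve $\beta$ and $\phi$.

(A1) Let $\xi\in F(U)$ and $\kappa\in G(K_{U}\bt H)$. By the definition of $c^{\Delta}_{U}$,
\[
\bra{\xi}{1}(c^{\Delta}_{U})^{*}\ket{c_{U}\kappa}{23}=\bra{\xi}{1}(c_{U}^{*}\bt1)\ket{\kappa}{23}.
\]
If $\kappa=g\otimes h$, the right hand side is $\ket{h}{2}c_{U}(g,\xi)^{*}$. If $c_{U}\kappa=h\otimes g$, the left hand side is $\Delta(c_{U}(g,\xi))^{*}\ket{h}{2}$. Both kinds of $\kappa$ span dense subspaces by Lemma \ref{lem:morphism}. Hence $[\Delta(A)\ket{\beta}{2}]=[\ket{\beta}{2}A]$. Next, $[c_{U}\ket{F(U)}{1}A]=[\ket{G(K_{U})}{2}A]$ by the definition of $c_{U}$ and the identity $\ket{g}{2}=\sum_{k}c_{U}\ket{\xi_{k}}{1}c_{U}(g,\xi_{k})^{*}$. Therefore
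\[
[\Delta(A)\ket{\zp}{2}A]=[c_{\phi}\ket{\halpha}{1}A]=[\ket{\beta}{2}A].
\]

(A2) Take $S=c_{\phi}\ket{h}{2}$ with $h\in\beta$.

(A3) The threefold product of the half-braiding defines a representation $\Delta_{2}$ on $H\bt H\bt H$. If $Sa=\Delta(a)S$ for all $a$, then $S$ is bilinear and $(S\bt1)c_{U}=c^{\Delta}_{U}(1\bt S)$. Hence both $1\bt S$ and $S\bt1$ intertwine $\Delta$ with $\Delta_{2}$. So both sides of (A3) equal $\Delta_{2}$ on $\cA_{F}$.

(A4), (A5) Let $U$ be simple, $a=m(\xi,\eta)$ with $\xi,\eta\in F(U)$, and $x=m(\xi',\eta')$ with $\xi',\eta'\in F(\bar U)$. By \eqref{eq:gns},
\begin{equation}\label{eq:convolution}
T_{x}(a)=c_{\phi}(Jx\zp J_{\mu},a\zp)=d_{U}^{-1}\ip{\eta\zeta}{J_{\bar U}\eta'\zeta}\,m(\xi,\xi'^{\sharp}).
\end{equation}
For $x$ in any other summand, $T_{x}(a)=0$. The scalar in \eqref{eq:convolution} is symmetric in $\eta$ and $\eta'$, and $R(m(\xi,\xi'^{\sharp}))=m(\xi',\xi^{\sharp})$. This proves (A5). The case $x=1$ gives (A4).

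So $A_{F}$ is a compact $C^{*}$-quantum groupoid. It is transitive because $\tau=\mu$. By \eqref{eq:convolution}, $\lambda(x)$ is of the form $1\otimes k$ on $K_{U}\otimes\overline{K_{U}}$, where $k$ runs through a dense set of rank one operators. This identifies the dual.

Each $(K_{U},c_{U})$ is a finite corepresentation by the definition of $\Delta$. Let $U,V\in\Irr\cC$, and let $t\colon K_{U}\to K_{V}$ be an intertwiner. For $0\neq\eta\in F(V)$, the relation $t_{g}t=t_{t^{*}g}$ gives $v_{\eta\zeta}t=v_{\omega}$ for some $\omega\in K_{U}$. So $t=0$ if $U\neq V$, and $t$ is a scalar if $U=V$. Thus the functor is fully faithful. A simple finite corepresentation admits a non-zero intertwiner into $H_{\phi}$, and hence into some $K_{U}$. So the functor is an equivalence.
\end{proof}

\section{Tannaka--Krein duality}

We now show that the preceding construction exhausts the transitive case. Call two pairs $(\cC,F)$ and $(\cC',F')$ \emph{equivalent} if there is a unitary tensor equivalence $\Phi\colon\cC\to\cC'$ such that $F'\Phi$ and $F$ are unitarily monoidally isomorphic. Isomorphisms of quantum groupoids are required to preserve all structure maps and to be the identity on $B$.

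\begin{theorem}\label{thm:tk}
Let $\mu$ be a faithful KMS-state on a unital $C^{*}$-algebra $B$. The assignments $A\mapsto(\cC(A),E)$ and $(\cC,F)\mapsto A_{F}$ are mutually inverse bijections between
\begin{enumerate}
\item isomorphism classes of transitive compact $C^{*}$-quantum groupoids over $(B,\mu)$ with modular element $1$, and
\item equivalence classes of actions of rigid $C^{*}$-tensor categories on $B$ for which $\mu$ is quasi-invariant.
\end{enumerate}
\end{theorem}

Let $A$ be transitive, and let $\cC=\cC(A)$, which is rigid by Theorem \ref{thm:rigid}. We write its objects as $U=(K_{U},c_{U})$ and put $F(U)=E(K_{U})$. This is an action on $B$, and $K_{U}=F(U)\otimes_{B}H_{\mu}$. The point is that $F$ also determines the spaces $G(K_{U})$.

\begin{lemma}\label{lem:recover}
The state $\mu$ is quasi-invariant for $F$, and $G(K_{U})=g(F(U))$ for all $U$.
\end{lemma}
\begin{proof}
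It suffices to treat simple objects. The space $M_{U}:=\Hom(U,H_{\phi})$ is a Hilbert space with inner product $v^{*}v'$. Since $\hA$ has an approximate unit of projections, Proposition \ref{prop:finite} gives
\[
H=\bigoplus_{U\in\Irr\cC}K_{U}\otimes M_{U},
\]
and $\halpha$ is the closed span of the spaces $M_{U}F(U)$. Here $c_{U}(g,\xi)\Omega=\xi\zeta\otimes t_{g}$. The map $g\mapsto t_{g}$ is injective because $c_{U}$ is unitary and $s$ is injective. Its range is dense in $M_{U}$ by Theorem \ref{thm:rigid}.

Taking coefficients in \eqref{eq:bend}, we find
\[
c_{U}(g,\xi)^{*}=c_{\bar U}(g^{\flat},\xi^{\sharp}),\qquad\text{where }g^{\flat}=\bra{g}{2}\varrho_{U}\in G(K_{\bar U}).
\]
Thus the coefficients span a dense $*$-subalgebra of $A$. The Tomita operator of $\nu$ is therefore the closure of the algebraic direct sum of the operators $S_{U}\odot S'_{U}$, where $S_{U}\xi\zeta=\xi^{\sharp}\zeta$ and $S'_{U}t_{g}=t_{g^{\flat}}$. Both factors are non-zero and their product is closable, so both are closable. Let $J_{U}\nabla_{U}^{1/2}$ and $J'_{U}\nabla_{U}'^{1/2}$ be the polar decompositions of their closures. Then
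\[
\nabla_{\nu}=\bigoplus\nabla_{U}\otimes\nabla'_{U},\qquad J=\bigoplus J_{U}\otimes J'_{U}.
\]
In particular, $\nabla_{U}$ and $\nabla'_{U}$ are injective, and $J_{U}$ and $J'_{U}$ are antiunitary.

Fix a unit vector $v\in M_{U}$ and put $v(t)=\nabla_{U}'^{it}v$. This is a norm-continuous path of isometric morphisms $K_{U}\to H_{\phi}$. For $\xi\in F(U)$, put
\[
\sigma_{t}(\xi):=\nabla_{U}^{it}\xi\nabla_{\mu}^{-it}=v(t)^{*}\big(\nabla_{\nu}^{it}v\xi\nabla_{\mu}^{-it}\big).
\]
Since $\nabla_{\nu}^{it}a\zp\nabla_{\mu}^{-it}=\sigma^{\nu}_{t}(a)\zp$, the bracket is a continuous path in $\halpha$. So $\sigma$ is a continuous one-parameter group on $F(U)$. It is compatible with the right action and the inner product by its definition, and with the left action because $\sigma^{\nu}_{t}r=r\sigma^{\mu}_{t}$. Equation \eqref{eq:kms} holds by the definition of $\nabla_{U}$. So $\mu$ is quasi-invariant, and $J_{U}$ is the antiunitary of Section 4.

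Finally, $\beta=J\halpha J_{\mu}$ is the closed span of the spaces $M_{V}J_{\bar V}F(\bar V)J_{\mu}=M_{V}\,g(F(V))$, where $V\in\Irr\cC$. Hence $G(K_{U})=v^{*}\beta=g(F(U))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tk}]
By Lemma \ref{lem:recover}, the bimodules $K_{U}$ are those associated to $F$ in Lemma \ref{lem:bimodules}. So $(c_{U})$ is a half-braiding on $H$. By Lemma \ref{lem:braiding}, it defines a $*$-homomorphism
\[
\pi\colon\cA_{F}\to A,\qquad m(\xi,\eta)\mapsto c_{U}(g(\eta),\xi),
\]
which preserves $r$ and $s$. By Theorem \ref{thm:rigid} and the equality $\tau=\mu$, it has dense range and preserves $\nu$. Since $\nu$ is faithful on $A$, the map $\pi$ extends to an isomorphism $A_{F}\to A$. This isomorphism preserves $\phi$, $\psi$, $\alpha$ and $\beta$, because these are determined by $\nu$, $r$ and $s$. It identifies the two half-braidings, and so it preserves $\Delta$ by \eqref{eq:corep}. It preserves $R$ by (A5) and Lemma \ref{lem:regular}.

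Thus $A\cong A_{F}$. The other composite is the identity by Theorem \ref{thm:construction}, and both constructions respect the equivalence relations.
\end{proof}

\section{Examples over commutative bases}

A rigid $C^{*}$-tensor category need not have a fiber functor, but it always acts on a commutative unital $C^{*}$-algebra. We use the description of module categories by weighted graphs, compare \cite{DY}, and compactify the set of vertices.

\paragraph{The regular action}
Let $\cD$ be a rigid $C^{*}$-tensor category with simple objects $V_{i}$ of dimension $d_{i}$, indexed by a countable set $X$. Let $\cC$ be the product of $\cD$ with its reverse. It is generated by pairs $(U,U')$, and $(U,U')\otimes(V,V')=(U\otimes V,V'\otimes U')$. Denote by $F(U,U')$ the space of bounded families
\[
\xi_{ij}\in\Hom(V_{i},U\otimes V_{j}\otimes U')\qquad(i,j\in X).
\]
It is a correspondence over $\ell^{\infty}(X)$, which acts on the left through $i$ and on the right through $j$, with $\ip{\xi}{\eta}(j)=\sum_{i}\xi_{ij}^{*}\eta_{ij}$. If the space at $(i,j)$ is non-zero, then $d_{i}/d_{j}$ and $d_{j}/d_{i}$ are at most $d_{U}d_{U'}$. So the total dimension in each row and each column is at most $(d_{U}d_{U'})^{2}$. By semisimplicity and this bound, the maps
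\[
(\xi\otimes\eta)_{ij}=\sum_{k}(1\otimes\eta_{kj}\otimes1)\xi_{ik}
\]
are unitary and make $F$ an action.

Let $\mu$ be the state given by weights $\mu_{i}>0$. If $\xi$ is supported at $(i,j)$, then $\xi^{\sharp}$ is supported at $(j,i)$, and $\|\xi^{\sharp}\|^{2}=(d_{j}/d_{i})\|\xi\|^{2}$ by Frobenius reciprocity. So \eqref{eq:kms} holds for the operator $\nabla$ that multiplies the component at $(i,j)$ by
\begin{equation}\label{eq:weights}
\frac{\mu_{i}d_{j}}{\mu_{j}d_{i}}.
\end{equation}

\begin{proposition}\label{prop:all}
Every rigid $C^{*}$-tensor category $\cD$ with countably many simple objects is equivalent to $\cC(A)$ for a transitive compact $C^{*}$-quantum groupoid $A$ with commutative base.
\end{proposition}
\begin{proof}
Choose numbers $w_{i}=w_{\bar\imath}>0$ with $\sum_{i}e^{-w_{i}}d_{i}<1$. Let $\ell(j)$ be the infimum of $w_{i_{1}}+\dots+w_{i_{n}}$ over all products $V_{i_{1}}\otimes\dots\otimes V_{i_{n}}$ that contain $V_{j}$. Such a product has at most $d_{i_{1}}\cdots d_{i_{n}}$ simple summands, so $\sum_{j}e^{-\ell(j)}<\infty$. Take $\mu_{j}$ proportional to $e^{-\ell(j)}$. On each $F(U,\one)$, the numbers \eqref{eq:weights} are bounded above and away from zero, so they define a modular group. Apply Theorem \ref{thm:construction} to the action $U\mapsto F(U,\one)$.
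\end{proof}

\paragraph{Nuclearity and counits}
For an \'etale groupoid, nuclearity of the reduced $C^{*}$-algebra implies amenability \cite{AR}. For a compact quantum group of Kac type, it implies that the counit is bounded; see \cite{Ru,Bra}. The corresponding statement for quantum groupoids is false.

\begin{theorem}\label{thm:nuclear}
There is a transitive compact $C^{*}$-quantum groupoid $A$ over $C(\mathbb{N}_{0}\cup\{\infty\})$ that is separable and nuclear but has no bounded counit.
\end{theorem}

Let $\cD$ be the representation category of $SU_{q}(2)$, where $0<q<1$. Then $X=\mathbb{N}_{0}$, $d:=d_{1}>2$ and $d_{n+1}/d_{n}\to q^{-1}$. We realize $V_{n}$ as the range of the Jones--Wenzl projection $f_{n}\in\End(V_{1}^{\otimes n})$, and fix $\varrho\colon\one\to V_{1}\otimes V_{1}$ with $\varrho^{*}\varrho=d$. Put $U_{1}=(V_{1},\one)$ and $U_{2}=(\one,V_{1})$. The module $F(U_{1})$ has a frame $e_{1}^{+},e_{1}^{-}$, whose non-zero components are the unit vectors
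\[
(e_{1}^{+})_{n+1,n}=f_{n+1},\qquad (e_{1}^{-})_{n-1,n}=(d_{n-1}/d_{n})^{1/2}(1\otimes f_{n})(\varrho\otimes f_{n-1}).
\]
The mirror images $e_{2}^{\pm}$ form a frame of $F(U_{2})$. Let $B\subseteq\ell^{\infty}(X)$ be the algebra of convergent sequences. For a tensor word $Y$ in $U_{1},U_{2}$, let $F_{0}(Y)\subseteq F(Y)$ be the $B$-linear span of the corresponding products of the $e_{k}^{\pm}$. Put $\mu_{n}=2^{-n-1}$.

\begin{lemma}
$F_{0}$ extends to an action of $\cC$ on $B$ for which $\mu$ is quasi-invariant.
\end{lemma}
\begin{proof}
The morphisms between words are generated by the two copies of $\varrho$, the identification $U_{1}\otimes U_{2}=U_{2}\otimes U_{1}$, and their adjoints. We must check that their matrix entries with respect to our frames converge as $n\to\infty$. We use the identity $(\varrho^{*}\otimes1)(1\otimes f_{n+1})(\varrho\otimes1)=(d_{n+1}/d_{n})f_{n}$.

The entries of $\varrho$ are $(d_{n\pm1}/d_{n})^{1/2}$, up to signs independent of $n$. We have $e_{1}^{\pm}\otimes e_{2}^{\pm}=e_{2}^{\pm}\otimes e_{1}^{\pm}$. The components of $e_{1}^{-}\otimes e_{2}^{+}$ and $e_{2}^{+}\otimes e_{1}^{-}$ at $(n,n)$ are
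\[
(d_{n}/d_{n+1})^{1/2}(1\otimes f_{n+1})(\varrho\otimes f_{n})\quad\text{and}\quad(d_{n-1}/d_{n})^{1/2}(1\otimes f_{n}\otimes1)(\varrho\otimes f_{n}).
\]
Their inner product is $(d_{n-1}d_{n+1})^{1/2}/d_{n}$, which tends to $1$. The same holds for the mirror images, and by unitarity the remaining entries tend to $0$.

So $F_{0}$ is a unitary tensor functor on words, and it extends to sums and subobjects. On $e_{k}^{\pm}$, the numbers \eqref{eq:weights} converge to positive limits. Hence $F_{0}(U_{1})$ and $F_{0}(U_{2})$ have modular groups, and Lemma \ref{lem:modular} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nuclear}]
Let $A=A_{F_{0}}$. This algebra is clearly separable.

\emph{Nuclearity.} The ideal $c_{0}\subseteq B$ satisfies $c_{0}F_{0}(Y)=F_{0}(Y)c_{0}$ for all $Y\in\cC$. So $I_{r}=[r(c_{0})A]$ and $I_{s}=[s(c_{0})A]$ are ideals, and $F_{\infty}(Y)=F_{0}(Y)/F_{0}(Y)c_{0}$ is a unitary fiber functor with $\dim F_{\infty}(U_{k})=2$. Its compact quantum group $\mathbb{G}$ has the fusion rules and dimensions of $SU(2)\times SU(2)$, and is therefore coamenable \cite[\S2.7]{NT}.

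The algebra $A/I_{s}$ is a completion of a quotient of the $*$-algebra $\mathcal{P}=\bigoplus_{Y}F_{0}(Y)\odot\overline{F_{\infty}(Y)}$. On $\mathcal{P}$ we have the action of $\mathbb{G}$ associated to the functor $F_{0}$, as in \cite{N}. In our notation it is
\[
m(\xi,\eta)\mapsto\sum_{l}m(\xi,\eta_{l})\otimes m(g(\eta_{l}),\eta)\in\mathcal{P}\odot\cA_{F_{\infty}},
\]
where $(g(\eta_{l}))$ is an orthonormal basis of $F_{\infty}(Y)$. It extends to the enveloping $C^{*}$-algebra of $\mathcal{P}$, and the fixed point algebra is the image of $B$. A $C^{*}$-algebra with an action of a coamenable compact quantum group is nuclear if its fixed point algebra is nuclear \cite{DLRZ}. So $A/I_{s}$ is nuclear. Applying $R$, we see that $A/I_{r}$ is nuclear, and hence so is $A/(I_{r}\cap I_{s})$.

The ideal $I_{r}\cap I_{s}$ is the closed union of the corners $p_{N}Ap_{N}$, where $p_{N}=r(1_{[0,N]})s(1_{[0,N]})$. We have
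\[
p_{N}\cA_{F_{0}}p_{N}=\bigoplus_{k,l}Z_{kl}\odot\overline{Z_{kl}},\qquad Z_{kl}=\bigoplus_{i,j\leq N}\Hom(V_{i},V_{k}\otimes V_{j}\otimes V_{l}).
\]
Here $\dim Z_{kl}\leq(N+1)^{3}$, and $Z_{kl}=0$ if $|k-l|>2N$. So the filtration by $k+l$ has linear growth. A finitely generated algebra of Gelfand--Kirillov dimension at most one satisfies a polynomial identity \cite{SSW}. Therefore every finitely generated $*$-subalgebra of $p_{N}\cA_{F_{0}}p_{N}$ has subhomogeneous closure. Thus $I_{r}\cap I_{s}$ is a closed directed union of nuclear algebras, and $A$ is nuclear.

\emph{The counit.} Let $\xi=d^{-1/2}\varrho$, regarded as an element of $F_{0}(V_{1},V_{1})$ supported at $(0,0)$, and put $\chi=m(\xi,\xi)$. The component at $(0,0)$ is one-dimensional and $\|\xi^{\sharp}\|=\|\xi\|$, so $\chi$ is self-adjoint. The element $d^{n/2}\xi^{\otimes n}$ is a standard solution for $V_{1}^{\otimes n}$. If $V_{k}$ has multiplicity $a_{nk}$ in $V_{1}^{\otimes n}$ and standard solution $\varrho_{k}$, then
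\[
\chi^{n}=d^{-n}\sum_{k}a_{nk}\,m(\varrho_{k},\varrho_{k}).
\]
By \eqref{eq:gns}, the vectors $m(\varrho_{k},\varrho_{k})\Omega$ are orthogonal and have norm $\mu_{0}$. Since $\sum_{k}a_{nk}\leq2^{n}$, we get $\nu(\chi^{2n})\leq(2/d)^{2n}$. As $\nu$ is faithful, $\|\chi\|\leq2/d<1$.

A bounded counit $\epsilon\colon A\to\cL(H_{\mu})$ satisfies $\epsilon(\bra{g}{2}\Delta(a)\ket{\zp}{2})=g^{*}a\zp$ \cite[Definition 4.4]{T}. Thus $\epsilon(c(g,\eta))=g^{*}\eta$ for $c=c_{\phi}$, and by Proposition \ref{prop:finite} for every finite corepresentation. By \eqref{eq:weights}, $\nabla$ fixes $\xi^{\otimes n}\zeta$. So
\[
\ip{\zeta}{\epsilon(\chi^{n})\zeta}=\ip{\nabla^{1/2}\xi^{\otimes n}\zeta}{\xi^{\otimes n}\zeta}=\mu_{0}\quad\text{for all }n\geq1.
\]
This contradicts $\|\chi^{n}\|\to0$.
\end{proof}

We do not know whether such an example exists for $B=\C$.

\end{document}
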